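# One scale suffices: a short proof of well-posedness and large deviations for degenerate SDEs with Sobolev coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, under the original hypotheses, of the three main theorems of X. Zhang's paper *Well-posedness and large deviation for degenerate SDEs with Sobolev coefficients*. Two solutions that start together and then separate must cross every small dyadic scale of distance. By the pigeonhole principle, they spend little time at one of these scales, and Itô's formula shows that this scale is rarely crossed. At a single scale, increments of a Sobolev function are controlled by the elementary translation inequality. No maximal function or commutator estimate is needed, and $W^{1,1}$ drifts need no separate treatment. The same estimate gives uniqueness, existence and the large deviation principle.

## 1. Introduction

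### 1.1 The theorems

Let $W$ be the coordinate Brownian motion on the $m$-dimensional Wiener space $(\Omega,P)$ over $[0,1]$, with its completed filtration. For a path $X$, write $\|X\|=\sup_{t\le1}|X_t|$. Let $B_R$ be the open ball of radius $R$ about $0$ in $\mathbb R^d$. Coefficients are finite-valued Borel functions, and $\sigma^1,\dots,\sigma^m$ are the columns of $\sigma$.

Put $H=L^2([0,1];\mathbb R^m)$ and $H_M=\{h:\|h\|_H^2\le M\}$. With the weak topology, $H_M$ is compact and metrizable. Let $\mathcal A_M$ be the set of predictable processes with paths in $H_M$. For $\varepsilon\in[0,1]$ and $h\in\mathcal A_M$, consider

$$dX_t=a(X_t)\,dt+\sigma(X_t)\big(h_t\,dt+\sqrt\varepsilon\,dW_t\big),\qquad X_0=x\in\mathbb R^d. \tag{1}$$

The usual Itô equation is the case $(\varepsilon,h)=(1,0)$.

A *solution* is a jointly measurable field $X_t(\omega,x)$ such that, for almost every $x$, the process $X(x)$ is continuous and adapted, has $\int_0^1(|a|+|\sigma|^2)(X_t)\,dt<\infty$ almost surely, and satisfies (1). Solutions that agree for almost every $(\omega,x)$ are identified. A *$\mu$-almost everywhere stochastic flow* [Z, Definition 2.1] is a solution such that, for some $p\ge1$,

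$$\sup_{t\le1}E\int\varphi(X_t(x))\,\mu(dx)\le K_p\|\varphi\|_{L^p(\mu)}\quad\text{for all Borel }\varphi\ge0. \tag{$A_p$}$$

**Theorem 1** ([Z, Theorem 2.2]). *Let $b\in W^{1,1}_{\rm loc}$ and $\sigma\in W^{2,2}_{\rm loc}$. Suppose that $(|b|+|\nabla\sigma|)/(1+|x|)$ and $|\sigma|$ are essentially bounded outside some ball, and that for some $\rho>0$,*

$$[\operatorname{div}b]^-,\quad|\operatorname{div}\sigma|,\quad\sup_{|z|\le\rho}|\sigma(\cdot-z)|\,|\nabla\operatorname{div}\sigma|\ \in L^\infty(\mathbb R^d). \tag{2}$$

*Let $\mu$ be Lebesgue measure, and let $a=b+\frac12\sum_l(\sigma^l\cdot\nabla)\sigma^l$ be the Itô drift of the Stratonovich equation with coefficients $b,\sigma$. Then (1), with $(\varepsilon,h)=(1,0)$, has a unique solution satisfying $(A_1)$.*

**Theorem 2** ([Z, Theorem 2.4]). *Suppose that $|\nabla b|,|\nabla\sigma|^2\in L^q_{\rm loc}$ for some $q>1$, and that $(|b|+|\sigma|)/(1+|x|)\in L^\infty$. Let $\lambda\in C^2$ and measurable functions $\gamma_1,\gamma_2,\gamma_3$ satisfy, for all $x$ and all $y$ in some ball $B_\rho$,*

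$$\lambda(x)\le\gamma_1(x-y),\qquad|\nabla\lambda(x)|\le\gamma_2(x-y),\qquad|\nabla^2\lambda(x)|\le\gamma_3(x-y). \tag{3}$$

*Set $\Gamma=[\operatorname{div}b]^-+|b|\gamma_2+|\sigma|^2(\gamma_2^2+\gamma_3)+|\nabla\sigma|^2$, and suppose that*

$$\int e^{c\Gamma+\gamma_1}\,dx<\infty\quad\text{for all }c\ge1. \tag{4}$$

*Let $\mu=e^\lambda dx$ and $a=b$. Then for every $\varepsilon\in[0,1]$ and $h\in\mathcal A_M$, equation (1) has a solution that satisfies $(A_p)$ for all $p>1$. It is unique among solutions satisfying $(A_q)$.*

Zhang states Theorem 2 for $(\varepsilon,h)=(1,0)$. We include the controls because the next theorem needs them. Denote the solution by $X^{\varepsilon,h}$.

**Theorem 3** ([Z, Theorem 2.9]). *Assume the hypotheses of Theorem 2. Let $\nu$ be an absolutely continuous measure with $\int(1+|x|)^k\,d\nu<\infty$ for all $k$. For every $p\ge1$, the family $X^{\varepsilon,0}$ satisfies the large deviation principle as $\varepsilon\to0$ in $S=L^{2p}(\nu;C([0,1];\mathbb R^d))$, with speed $1/\varepsilon$ and good rate function*

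$$I(f)=\inf\{\tfrac12\|h\|_H^2:\ h\in H,\ X^{0,h}=f\}.$$

### 1.2 Previous proofs

For $\sigma=0$, Theorem 1 is the flow theorem of DiPerna and Lions [DL]. Hauray, Le Bris and Lions [HLL] gave a direct uniqueness proof in that case. Crippa and De Lellis [CD] constructed the flow of a $W^{1,p}$ field, $p>1$, by estimating $\log(1+|X-Y|/\delta)$ with the Hardy–Littlewood maximal function. The maximal theorem fails in $L^1$, so this method needs a further argument for $W^{1,1}$ fields; see Jabin [J].

Zhang's proof follows [CD]. It uses the maximal theorem and a separate multiscale estimate for $W^{1,1}$ drifts [Z, Lemmas 3.5–3.7 and 4.1]. For large deviations it uses a second logarithmic estimate, with a stochastic integration by parts [Z, Lemma 5.3]. The related results and extensions in [FLT, L1, L2], and the recent work [LM], also rest on functionals of logarithmic type and on maximal functions.

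The closest earlier argument I know is that of Champagnat and Jabin [CJ], for bounded coefficients. They prove pathwise uniqueness with a bounded cutoff of $X-Y$ and a decomposition into dyadic annuli. They control $\sigma$ by the maximal function, and a $W^{1,1}$ drift by a modified maximal operator with a superlinear gauge. For existence they use a separate estimate of Crippa–De Lellis type.

### 1.3 What is new

The theorems are Zhang's; the contribution is the proof. Its main point is to **choose the scale before estimating the increments of the coefficients**. The majorant of the increments may then depend on the scale, so no supremum or sum of majorants over scales is needed. This has three consequences.

- The maximal theorem and its substitutes in $L^1$ are replaced by the inequality $\|u(\cdot+z)-u\|_s\le|z|\,\|\nabla u\|_s$.
- One stability estimate, Proposition 5, gives existence and uniqueness for every $q\ge1$.
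- That estimate is uniform in $(\varepsilon,h)$. Theorem 3 therefore reduces to Gronwall's lemma for smooth coefficients.

The a priori bounds are also shorter. They use neither the inverse flow nor a bootstrap argument.

Several ingredients are borrowed. The cutoff and the dyadic annuli come from [CJ]. Averaging over a ball and splitting off a smooth part are classical, and both appear in [Z]. Lemma 8 is an estimate of Cruzeiro's type [C, FLT, Z]; we prove it with a time-dependent exponent, as in Gross's proof of hypercontractivity [G]. Checking the large deviation criterion by convergence in probability follows [MSZ].

We use standard stochastic calculus and two classical facts about equations with $C_c^\infty$ coefficients [K]. They generate flows of diffeomorphisms whose derivatives solve the linearized equation, and the backward Kolmogorov equation holds classically for $C_c^\infty$ data. For Theorem 3 we also use the general criterion of Budhiraja and Dupuis, as Zhang does. No result on rough coefficients is quoted.

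## 2. Stability at one scale

**Lemma 4.** *Let $1\le s<\infty$, $f\in W^{1,s}(\mathbb R^d)$ and $\theta>0$. There is $L<\infty$ such that, for each $r>0$, some Borel function $g_r\ge0$ with $\|g_r\|_s\le\theta$ satisfies*

$$|f(x)-f(y)|\le r\,\big(L+g_r(x)+g_r(y)\big)\qquad\text{whenever }|x-y|\le r.$$

*Proof.* Write $f=f_0+u$ with $f_0\in C_c^\infty$ and $\|\nabla u\|_s\le2^{-d}\theta$. Let $L$ be the Lipschitz constant of $f_0$, and set

$$g_r(x)=\frac{2^d}{r\,|B_r|}\int_{B_r}|u(x+z)-u(x)|\,dz.$$

Since $\|u(\cdot+z)-u\|_s\le|z|\,\|\nabla u\|_s$, Minkowski's inequality gives $\|g_r\|_s\le\theta$. If $|x-y|\le r$, the ball of radius $r/2$ about $(x+y)/2$ lies in both $x+B_r$ and $y+B_r$. Average $|u(x)-u(y)|\le|u(x)-u(w)|+|u(w)-u(y)|$ over $w$ in this ball. The result is $|u(x)-u(y)|\le r(g_r(x)+g_r(y))$. ∎

To treat both settings at once, put $\lambda=0$ and $q=1$ in the setting of Theorem 1. In both settings,

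$$a\in W^{1,q}_{\rm loc},\qquad\sigma\in W^{1,2q}_{\rm loc}. \tag{5}$$

For Theorem 1 this holds because a product of two $W^{1,2}_{\rm loc}$ functions lies in $W^{1,1}_{\rm loc}$.

Let $\kappa$ be the probability measure with density proportional to $e^{-|x|}\min(1,e^\lambda)$. Write $\mathbf P=P\otimes\kappa$, with expectation $\mathbf E$. Since $\kappa\le C\mu$ and $\lambda$ is locally bounded, $(A_q)$ implies, for every $R$,

$$\mathbf E\int_0^1(1_{B_R}\varphi)(X_t)\,dt\le K\|\varphi\|_{L^q(B_R)}\quad\text{for all Borel }\varphi\ge0. \tag{6}$$

Here $K$ depends only on $K_q,q,R,\lambda$.

**Proposition 5.** *Assume (5) for some $1\le q<\infty$. Given $R,K,M>0$ and $\eta\in(0,1)$, there is $\delta>0$ with the following property. For $i=1,2$, let $X^i$ solve (1) with coefficients $(a_i,\sigma_i)$, and with the same $\varepsilon\in[0,1]$ and $h\in\mathcal A_M$. Suppose that both satisfy (6), and that*

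$$\|a_i-a\|_{L^q(B_R)}+\|\sigma_i-\sigma\|^2_{L^{2q}(B_R)}\le\delta.$$

*Then*

$$\mathbf P\big(\|X^1-X^2\|\ge\eta,\ \|X^1\|\vee\|X^2\|<R\big)\le\eta. \tag{7}$$

*Proof.* Multiplying by a cutoff equal to $1$ on $B_R$, we may assume $a\in W^{1,q}(\mathbb R^d)$ and $\sigma\in W^{1,2q}(\mathbb R^d)$. Put

$$Z=X^1-X^2,\qquad\Delta a=a_1(X^1)-a_2(X^2),\qquad\Delta\sigma=\sigma_1(X^1)-\sigma_2(X^2),$$

$$\tau=1\wedge\inf\{t:\ |Z_t|\ge\eta\ \text{ or }\ |X^1_t|\vee|X^2_t|\ge R\}.$$

Let $\pi$ be the probability measure $dt\otimes\mathbf P$. For $0<r\le\eta$, define

$$Q_r=\{(t,\omega,x):\ t<\tau,\ r/2<|Z_t|\le r\},\qquad D_r=\int_{Q_r}\Big(\frac{|\Delta a|}r+\frac{|\Delta\sigma|^2}{r^2}\Big)d\pi.$$

*Crossing one scale.* Fix a smooth $\psi:\mathbb R^d\to[0,1]$ that is $0$ on $B_{1/2}$ and $1$ outside $B_1$. Then $\psi(Z_0/r)=0$, and $\psi(Z_\tau/r)=1$ on the event in (7). Before time $\tau$, the derivatives of $\psi$ at $Z_t/r$ vanish outside $Q_r$. Apply Itô's formula for fixed $x$, localize the stochastic integral, and integrate in $(\omega,x)$. The probability in (7) is then at most

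$$\mathbf E\,\psi(Z_\tau/r)\le C\int_{Q_r}\Big(\frac{|\Delta a|}r+\frac{|\Delta\sigma|\,|h|}r+\frac{|\Delta\sigma|^2}{r^2}\Big)d\pi\le C\big(D_r+\sqrt{MD_r}\big),$$

where $C$ depends only on $\psi$. So it suffices to make $D_r$ small for *one* value of $r$.

*Estimating at that scale.* Let $\theta>0$. Lemma 4, applied to $a$ and $\sigma$, gives a constant $L=L(\theta)$ independent of $r$, and functions $g_r,\tilde g_r$ with $\|g_r\|_q\le\theta$ and $\|\tilde g_r^2\|_q\le\theta$. On $Q_r$,

$$\frac{|\Delta a|}r\le L+\sum_{i=1}^2\Big(g_r+\frac{|a_i-a|}r\Big)(X^i),\qquad\frac{|\Delta\sigma|^2}{r^2}\le5L^2+5\sum_{i=1}^2\Big(\tilde g_r^2+\frac{|\sigma_i-\sigma|^2}{r^2}\Big)(X^i).$$

By (6),

$$D_r\le12K\theta+(L+5L^2)\,\pi(Q_r)+10K\delta/r^2.$$

*Choosing the scale.* The sets $Q_r$ with $r=2^{-j}\eta$, $1\le j\le k$, are disjoint. One of them therefore has $\pi(Q_r)\le1/k$. For that $r$,

$$D_r\le12K\theta+\frac{L+5L^2}k+\frac{10K\,4^k}{\eta^2}\,\delta.$$

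Choose $\theta$ small, then $k$ large, then $\delta$ small. These choices do not depend on $X^1,X^2,\varepsilon$ or $h$. ∎

## 3. Bounds for smooth approximations

Let $\varrho_n\ge0$ be a mollifier supported in $B_{1/n}$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Set

$$b_n=\chi_n\,(b*\varrho_n),\qquad\sigma_n=\chi_n\,(\sigma*\varrho_n).$$

In the setting of Theorem 1, put $a_n=b_n+\frac12\sum_l(\sigma_n^l\cdot\nabla)\sigma_n^l$ and take $(\varepsilon,h)=(1,0)$. In the setting of Theorem 2, put $a_n=b_n$, fix $M$, and allow any $\varepsilon\in[0,1]$ and $h\in\mathcal A_M$.

Let $X^n=X^{n,\varepsilon,h}$ solve (1) with coefficients $(a_n,\sigma_n)$. We consider only large $n$, in particular $n>2/\rho$. **Constants in this section are independent of $n,\varepsilon,h$.**

In both settings, $a_n\to a$ in $L^q_{\rm loc}$ and $\sigma_n\to\sigma$ in $L^{2q}_{\rm loc}$. Moreover, $|a_n|+|\sigma_n|\le C(1+|x|)$ outside a fixed ball $B_{R_0}$.

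**Lemma 6.** *For every $k\ge1$ and $R>0$, we have $P(\|X^n(x)\|\ge R)\le C_k(1+|x|)^kR^{-k}$.*

*Proof.* Take a smooth $F>0$ that is constant on $B_{R_0}$ and equals $|x|^k$ for large $|x|$. The coefficients inside $B_{R_0}$ do not enter Itô's formula for $F(X^n_t)$, so its drift is at most $C(1+|h_t|)F(X^n_t)$. Hence $F(X^n_t)\exp(-C\int_0^t(1+|h_s|)\,ds)$ is a nonnegative supermartingale. Stop it when $|X^n_t|\ge R$ first holds. The claim follows because $\int_0^1|h_s|\,ds\le\sqrt M$ and $F$ is comparable to $(1+|x|)^k$. ∎

**Lemma 7.** *In the setting of Theorem 1, the $X^n$ satisfy $(A_1)$ with a common constant.*

*Proof.* The generator of $X^n$ is $\mathcal L=b_n\cdot\nabla+\frac12\sum_l(\sigma_n^l\cdot\nabla)^2$. Its formal adjoint satisfies

$$\mathcal L^*1=-\operatorname{div}b_n+\tfrac12\sum_l\big((\operatorname{div}\sigma_n^l)^2+\sigma_n^l\cdot\nabla\operatorname{div}\sigma_n^l\big).$$

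We claim that $\mathcal L^*1\le C$. Expand by the product rule. The terms with no derivative on $\chi_n$ are bounded above by (2). For the last of them, note that $|\sigma(x-y)|\,|\nabla\operatorname{div}\sigma(x-y')|\le C$ for almost all $y,y'\in B_{1/n}$.

The remaining terms are supported in $n\le|x|\le2n$. There,

$$|\nabla\chi_n|+|\nabla^2\chi_n|\le C/n,\qquad|\sigma*\varrho_n|\le C,\qquad|b*\varrho_n|+|\nabla\sigma*\varrho_n|\le Cn.$$

Each such term contains at most one factor of the third kind, so it is bounded. This proves the claim.

For $0\le\varphi\in C_c^\infty$, the function $u_t(x)=E\varphi(X_t^n(x))\ge0$ solves $\partial_tu=\mathcal Lu$. It vanishes outside a ball independent of $t$, because points outside $B_{2n}$ do not move. Therefore

$$\frac d{dt}\int u_t\,dx=\int u_t\,\mathcal L^*1\,dx\le C\int u_t\,dx.$$

Thus $E\int\varphi(X_t^n)\,dx\le e^C\int\varphi\,dx$. This inequality between measures extends to all Borel $\varphi\ge0$. ∎

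**Lemma 8.** *In the setting of Theorem 2, for each $p>1$ the $X^n$ satisfy $(A_p)$ with a common constant.*

*Proof.* The maps $X_t=X_t^n$ are diffeomorphisms. For $\varepsilon>0$, Girsanov's theorem reduces this to the case $h=0$; for $\varepsilon=0$, the equation is an ODE. Put $J_t=e^{\lambda(X_t)-\lambda}\det\nabla X_t>0$. A change of variables gives, for Borel $f\ge0$,

$$\int f(X_t)\,J_t\,d\mu=\int f\,d\mu. \tag{8}$$

By Itô's formula for $\lambda(X_t)$ and $\log\det\nabla X_t$, the process $\ell_t=-\log J_t$ satisfies

$$d\ell_t=\beta(X_t)\,dt-v(X_t)\cdot(h_t\,dt+\sqrt\varepsilon\,dW_t),\qquad\ell_0=0,$$

where

$$v^l=\operatorname{div}\sigma_n^l+\sigma_n^l\cdot\nabla\lambda,\qquad\beta=-\operatorname{div}b_n-b_n\cdot\nabla\lambda+\frac\varepsilon2\sum_l\Big(\operatorname{tr}\big[(\nabla\sigma_n^l)^2\big]-\sigma_n^l\cdot(\nabla^2\lambda)\sigma_n^l\Big).$$

Linear growth makes $|\nabla\chi_n|\,(|b|+|\sigma|)*\varrho_n$ uniformly bounded. Hence (3) and Jensen's inequality show that both $\beta$ and $|v|^2$ are at most $V:=C(1+\Gamma*\varrho_n)$. They also give

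$$\int e^{c\,\Gamma*\varrho_n}\,d\mu\le\iint e^{(c\Gamma+\gamma_1)(x-y)}\varrho_n(y)\,dy\,dx=\int e^{c\Gamma+\gamma_1}\,dx.$$

By (4), $\mu$ is finite and $\int e^{cV}d\mu\le C_c$ for every $c>0$.

Let $\alpha=1/(p-1)$ and $c_t=\alpha(2-t)\in[\alpha,2\alpha]$. Define

$$U_t=\exp\Big(c_t\ell_t-\alpha\int_0^t|h_s|^2ds\Big),\qquad w_t=(3+2\alpha)V(X_t)\ge0.$$

Since $c_t|v||h|\le\alpha|v|^2+\alpha|h|^2$, the drift of $U$ is

$$U\Big(-\alpha\ell+c_t\beta-c_t\,v\cdot h-\alpha|h|^2+\frac\varepsilon2c_t^2|v|^2\Big)\le\alpha\,U\,(w-\ell)\le\alpha\,e^{(1+2\alpha)w}J.$$

The last inequality is trivial if $\ell\ge w$. If $\ell<w$, it follows from $U\le e^{2\alpha w}$ and $w-\ell\le e^{w-\ell}=e^wJ$. Localization, Fatou's lemma and (8) now give

$$E\int U_t\,d\mu\le\mu(\mathbb R^d)+\alpha\int e^{(1+2\alpha)(3+2\alpha)V}d\mu\le C.$$

Also $J_t^{-\alpha}=e^{\alpha\ell_t}\le1+e^{\alpha M}U_t$. By Hölder's inequality and (8),

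$$E\int\varphi(X_t)\,d\mu\le\Big(E\int\varphi(X_t)^pJ_t\,d\mu\Big)^{1/p}\Big(E\int J_t^{-\alpha}\,d\mu\Big)^{1-1/p}\le C\|\varphi\|_{L^p(\mu)}.\qquad∎$$

## 4. Proof of Theorems 1 and 2

**Uniqueness.** Two solutions satisfying $(A_q)$ satisfy (7) for every $R$ and $\eta$. Let $R\to\infty$ and then $\eta\to0$. The solutions agree $\mathbf P$-almost surely, and $\kappa$ is equivalent to Lebesgue measure.

**Convergence of the approximations.** By Lemmas 7 and 8, the $X^n$ satisfy (6) with a common constant for each $R$. By Lemma 6,

$$\mathbf P(\|X^n\|\ge R)\le\int\min\Big(1,\frac{C(1+|x|)}R\Big)\,d\kappa\longrightarrow0\qquad(R\to\infty).$$

Proposition 5 therefore shows that $(X^n)$ is Cauchy in $\mathbf P$-probability in $C([0,1];\mathbb R^d)$, uniformly in $(\varepsilon,h)$. Its limit $X=X^{\varepsilon,h}$ satisfies

$$\lim_{n\to\infty}\ \sup_{\varepsilon,h}\ \mathbf P\big(\|X^{n,\varepsilon,h}-X^{\varepsilon,h}\|>\eta\big)=0\qquad\text{for every }\eta>0. \tag{9}$$

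Fix $(\varepsilon,h)$ and pass to a subsequence that converges $\mathbf P$-almost surely. Then $X(x)$ is continuous and adapted for almost every $x$.

**The bound $(A_p)$.** By Fatou's lemma, the bounds of Lemmas 7 and 8 pass to $X$ for lower semicontinuous $\varphi\ge0$. By outer regularity of $\mu$, every nonnegative $\varphi\in L^p(\mu)$ has lower semicontinuous majorants whose norms are arbitrarily close to its own. So $X$ satisfies $(A_1)$ in Theorem 1, and $(A_p)$ for all $p>1$ in Theorem 2. In particular, it satisfies (6).

**The equation.** Let $(f_n,f,s)$ be either $(a_n,a,1)$ or $(\sigma_n,\sigma,2)$. For continuous, compactly supported $g$, (6) gives

$$\begin{aligned}\mathbf E\Big[1_{\{\|X^n\|\vee\|X\|<R\}}\int_0^1|f_n(X_t^n)-f(X_t)|^sdt\Big]\le{}&3K\|f_n-g\|^s_{L^{sq}(B_R)}+3K\|f-g\|^s_{L^{sq}(B_R)}\\&+3\,\mathbf E\int_0^1|g(X_t^n)-g(X_t)|^sdt.\end{aligned}$$

Let $n\to\infty$, and then let $g\to f$ in $L^{sq}(B_R)$. This shows that the left side tends to $0$. Since $R$ is arbitrary,

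$$\int_0^1\big(|a_n(X_t^n)-a(X_t)|+|\sigma_n(X_t^n)-\sigma(X_t)|^2\big)\,dt\longrightarrow0$$

in $\mathbf P$-probability. Along a further subsequence, this holds $P$-almost surely for almost every $x$.

For such $x$, we get $\int_0^1(|a|+|\sigma|^2)(X_t)\,dt<\infty$ almost surely. The drift and control integrals in the equation for $X^n(x)$ converge almost surely, and the stochastic integrals converge in probability, all uniformly in $t$. Hence $X(x)$ solves (1). ∎

## 5. Proof of Theorem 3

We use the following general result [BD, Theorem 4.4]. It is stated there as a Laplace principle, which is equivalent to the large deviation principle [DE, Section 1.2].

> **Budhiraja–Dupuis criterion.** Let $S$ be a Polish space, and let $G^\varepsilon:\Omega\to S$ and $G^0:H\to S$ be measurable. Suppose that, for every $M$:
>
> (i) $G^0(H_M)$ is compact;
>
> (ii) whenever $h^\varepsilon\in\mathcal A_M$ converges in law in $H_M$ to $h$ as $\varepsilon\to0$, the variables $G^\varepsilon(W+\varepsilon^{-1/2}\int_0^\cdot h_s^\varepsilon\,ds)$ converge in law to $G^0(h)$.
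>
> Then $G^\varepsilon(W)$ satisfies the large deviation principle with good rate function $f\mapsto\inf\{\frac12\|h\|_H^2:G^0(h)=f\}$.

**Uniform approximation in $S$.** Fix $M$, and let $Y_n=\|X^{n,\varepsilon,h}-X^{\varepsilon,h}\|$. Lemma 6 with $k=4p+1$ gives $E\|X^n(x)\|^{4p}\le C(1+|x|)^{4p}$. By Fatou's lemma, the limit obeys the same bound for almost every $x$. So these fields are $S$-valued random variables, and by the Cauchy–Schwarz inequality,

$$E\int Y_n^{2p}\,d\nu\le\eta^{2p}\nu(\mathbb R^d)+C\,\big[(P\otimes\nu)(Y_n>\eta)\big]^{1/2}.$$

The finite measure $P\otimes\nu$ is absolutely continuous with respect to $\mathbf P$, so (9) holds for it too. Hence

$$e_n:=\sup_{\varepsilon\in[0,1],\,h\in\mathcal A_M}E\|X^{n,\varepsilon,h}-X^{\varepsilon,h}\|_S\longrightarrow0. \tag{10}$$

**The solution maps.** For $\varepsilon>0$, define Borel maps by $G_n^\varepsilon(W)=X^{n,\varepsilon,0}$ and $G^\varepsilon(W)=X^{\varepsilon,0}$ almost surely. For deterministic $h$, put $G_n^0(h)=X^{n,0,h}$ and $G^0(h)=X^{0,h}$. These last two fields are deterministic, so $\sup_{H_M}\|G_n^0-G^0\|_S\le e_n$.

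Let $h\in\mathcal A_M$ and $\widetilde W=W+\varepsilon^{-1/2}\int_0^\cdot h_s\,ds$. By Girsanov's theorem and uniqueness for smooth coefficients, $G_n^\varepsilon(\widetilde W)=X^{n,\varepsilon,h}$. The law of $\widetilde W$ is absolutely continuous with respect to $P$, so $G_n^\varepsilon(\widetilde W)\to G^\varepsilon(\widetilde W)$ in probability. Thus

$$G^\varepsilon(\widetilde W)=X^{\varepsilon,h}\quad\text{almost surely.} \tag{11}$$

**Smooth coefficients.** Fix $n$ and $x$, and write $Y=X^{n,\varepsilon,h}(x)$ and $\bar Y=X^{n,0,\bar h}(x)$ with $h,\bar h\in\mathcal A_M$. Since $b_n$ and $\sigma_n$ are Lipschitz, Gronwall's lemma gives, pathwise,

$$\|Y-\bar Y\|\le C_{n,M}\Big(\Big\|\int_0^\cdot\sigma_n(\bar Y_s)(h_s-\bar h_s)\,ds\Big\|+\sqrt\varepsilon\,\Big\|\int_0^\cdot\sigma_n(Y_s)\,dW_s\Big\|\Big). \tag{12}$$

**Condition (i).** Take $\varepsilon=0$ in (12), and let deterministic controls $h$ converge weakly to $\bar h$ in $H_M$. The first integral tends to $0$ for each $t$. It is equicontinuous in $t$, so it tends to $0$ uniformly in $t$. It is also bounded uniformly in $x$.

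By dominated convergence, $G_n^0:H_M\to S$ is continuous. Its uniform limit $G^0$ is therefore continuous on each $H_M$. This proves (i), and also that $G^0$ is measurable.

**Condition (ii).** Take $\bar h=h$ in (12). Since $\sigma_n$ is bounded, the Burkholder–Davis–Gundy inequality gives $E\|X^{n,\varepsilon,h}-G_n^0(h)\|_S\le C'_{n,M}\sqrt\varepsilon$. Therefore

$$\sup_{h\in\mathcal A_M}E\|X^{\varepsilon,h}-G^0(h)\|_S\le2e_n+C'_{n,M}\sqrt\varepsilon.$$

By (10), the left side tends to $0$ as $\varepsilon\to0$. If $h^\varepsilon\to h$ in law in $H_M$, then $G^0(h^\varepsilon)\to G^0(h)$ in law by continuity. Hence $X^{\varepsilon,h^\varepsilon}\to G^0(h)$ in law. By (11), this is (ii), and Theorem 3 follows. ∎

## References

[BD] A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, *Probab. Math. Statist.* 20 (2000), 39–61.

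[C] A. B. Cruzeiro, Équations différentielles ordinaires: non explosion et mesures quasi-invariantes, *J. Funct. Anal.* 54 (1983), 193–205.

[CD] G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008), 15–46.

[CJ] N. Champagnat and P.-E. Jabin, Strong solutions to stochastic differential equations with rough coefficients, *Ann. Probab.* 46 (2018); arXiv:1303.2611.

[DE] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[DL] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[FLT] S. Fang, D. Luo and A. Thalmaier, Stochastic differential equations with coefficients in Sobolev spaces, *J. Funct. Anal.* 259 (2010), 1129–1168.

[G] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975), 1061–1083.

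[HLL] M. Hauray, C. Le Bris and P.-L. Lions, Deux remarques sur les flots généralisés d'équations différentielles ordinaires, *C. R. Acad. Sci. Paris, Ser. I* 344 (2007), 759–764.

[J] P.-E. Jabin, Differential equations with singular fields, *J. Math. Pures Appl.* 94 (2010), 597–621.

[K] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[L1] D. Luo, Generalized stochastic flow associated to the Itô SDE with partially Sobolev coefficients and applications, arXiv:1203.4405.

[L2] D. Luo, The Itô SDEs and Fokker–Planck equations with Osgood and Sobolev coefficients, arXiv:1605.02820.

[LM] H. Li and L. Mu, Well-posedness and quantitative stability for degenerate Fokker–Planck equations with rough coefficients, arXiv:2611.01894.

[MSZ] A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, *Appl. Math. Optim.* 83 (2021), 849–879.

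[Z] X. Zhang, Well-posedness and large deviation for degenerate SDEs with Sobolev coefficients, *Rev. Mat. Iberoam.* 29 (2013), 25–52; arXiv:1002.4297. Numbering refers to the arXiv version.
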